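\documentclass[a4paper,11pt]{amsart}
\usepackage{amsfonts,amssymb,amsmath,enumerate}
\usepackage[all]{xy}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{dummy}{dummy}[section]
\newtheorem{lemma}[dummy]{Lemma}
\newtheorem{theorem}[dummy]{Theorem}
\newtheorem{proposition}[dummy]{Proposition}
\newtheorem{corollary}[dummy]{Corollary}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{definition}
\newtheorem{definition}[dummy]{Definition}
\newtheorem{example}[dummy]{Example}
\newtheorem{remark}[dummy]{Remark}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
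\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\Nat}{\mathrm{Nat}}
\newcommand{\Sh}{\mathrm{Sh}}
\newcommand{\Div}{\mathrm{Div}}
\newcommand{\Lift}{\mathrm{Lift}}
\newcommand{\Spl}{\mathrm{Spl}}
\newcommand{\gp}{\mathrm{gp}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\class}{\mathrm{B}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\Xlog}{X_{\mathrm{log}}}
\newcommand{\XR}{\sqrt[\bR]{X}}
\newcommand{\Xinf}{\sqrt[\infty]{X}}

\begin{document}

\title[Root stacks as fiberwise homotopy types]{Root stacks as fiberwise homotopy types\\ of the Kato-Nakayama space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Talpo and Vistoli described the maps to the Kato-Nakayama space of a fine saturated log analytic space as liftings of the log structure, and asked how these liftings compare with real roots. For any Deligne--Faltings structure on any topological space, we prove that the stack of continuous real roots is isomorphic to the fiberwise homotopy type of the Kato-Nakayama space, in the sense of shape theory, and that the infinite root stack is isomorphic to its fiberwise profinite completion. For a coherent log analytic space, the map from the Kato-Nakayama space to the real root stack is a weak homotopy equivalence, with no completion.
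\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $X$ be a space with a log structure, written in Deligne--Faltings form as a symmetric monoidal functor $L\colon A\to\Div_X$. Here $A$ is a sheaf of monoids and $\Div=[\bC/\bC^\times]$ classifies line bundles with a section. The root stack $\sqrt[n]{X}$ classifies liftings of $L$ along the $n$-th power map of $\Div$, and $\Xinf$ is the inverse limit of these stacks \cite{TVroot}.

Talpo and Vistoli \cite[Theorem A]{TV} found a parallel description of the Kato-Nakayama space $\tau\colon\Xlog\to X$ of \cite{KN}. Let the additive group $\bC^+$ act by translations on $\overline{\bC}=[-\infty,\infty)\times\bR$, and put $\cH=[\overline{\bC}/\bC^+]$. They prove that if $X$ is a fine saturated log analytic space, then $\Xlog$ classifies liftings of $L$ along $\exp\colon\cH\to\Div$. Such a lifting has roots of every order. This gives the morphism $\Phi\colon\Xlog\to\Xinf$, which for log schemes locally of finite type over $\bC$ is a profinite equivalence by \cite{CSST}.

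Two questions are left open by these results.
\begin{enumerate}[\upshape(1)]
\item A lifting to $\cH$ also gives a \emph{real root} of $L$, that is, an extension of $L$ to the real cone spanned by $A$. Can real roots be identified with liftings to $\cH$, possibly after imposing a continuity condition? This is asked in \cite[Remark 3.9]{TV}. If they cannot, what are they in terms of $\Xlog$?
\item Is there a root stack that has the homotopy type of $\Xlog$ itself, and not only its profinite completion?
\end{enumerate}

We answer both, for any Deligne--Faltings structure on any topological space. We call such a pair a \emph{log space}. It need not be coherent, integral or saturated, and $X$ need not be Hausdorff.

We say that a real root is \emph{continuous} when its line bundles and sections are given as continuous families in the exponent (Definition \ref{def:real}). Continuous real roots form a stack $\XR$, and $\Phi$ factors as
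$$
\Xlog\xrightarrow{\ \rho\ }\XR\longrightarrow\Xinf .
$$
Already for the affine line, $\rho$ is neither a monomorphism nor an epimorphism. To recover all continuous real roots from $\Xlog$, one has to allow maps that are defined only up to homotopy. For $\phi\colon T\to X$, a \emph{shape map} from $T$ to $\Xlog$ over $X$ is a natural transformation
$$
\tau_*\tau^*F\longrightarrow\phi_*\phi^*F,
$$
where $F$ runs over the truncated sheaves of $\infty$-groupoids on $X$. If $X$ is a point and the two spaces are CW complexes, this is just a map between their homotopy types. A \emph{profinite shape map} is defined in the same way, using only sheaves with $\pi$-finite stalks. Our main result is the following.

\begin{mainthm}[Proposition \ref{prop:spl} and Theorem \ref{thm:shape}]\label{thm:A}
Let $X$ be any log space, and let $\phi\colon T\to X$ be continuous. There are equivalences, natural in $T$, between:
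\begin{enumerate}[\upshape(1)]
\item continuous maps $T\to\Xlog$ over $X$, and liftings of $\phi^{-1}L$ to $\cH_T$;
\item shape maps from $T$ to $\Xlog$ over $X$, and continuous real roots of $\phi^{-1}L$;
\item profinite shape maps from $T$ to $\Xlog$ over $X$, and objects of $\Xinf$ over $\phi$.
\end{enumerate}
The forgetful maps between the three kinds of maps correspond to $\Xlog\to\XR\to\Xinf$.
\end{mainthm}

Part (1) is the theorem of \cite{TV} with its hypotheses removed, and it needs only a small change in their argument. The substance is in (2) and (3). These are isomorphisms of stacks, which reconstruct $\XR$ and $\Xinf$ from the continuous map $\tau$ alone. The second question is answered by a global comparison.

\begin{mainthm}[Theorems \ref{thm:sections} and \ref{thm:weak}, Proposition \ref{prop:profinite}]\label{thm:B}
Let $X$ be any log space.
\begin{enumerate}[\upshape(1)]
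\item For every truncated sheaf $F$ on $\XR$, the map $\Gamma(\XR,F)\to\Gamma(\Xlog,\rho^*F)$ is an equivalence.
\item If $X$ is a coherent log analytic space, then $\XR$ is a Deligne--Mumford topological stack and $\rho$ is a weak homotopy equivalence.
\item For every truncated sheaf $F$ on $\Xinf$ with $\pi$-finite stalks, $F\to\Phi_*\Phi^*F$ is an equivalence.
\end{enumerate}
\end{mainthm}

In Section \ref{sec:examples} we show that (1) fails for real roots without continuity, and that $\rho$ can fail to be a weak equivalence if either ``coherent'' or ``analytic'' is dropped. Throughout, $\Xinf$ is the limit stack. The theorem of \cite{CSST} is about the corresponding pro-object, and we do not use it.

Besides \cite{TV} and \cite{CSST}, the closest earlier work is that of Kubrak, Shuklin and Zakharov \cite{KSZ}. For a fine saturated log analytic space, they show that the cosheaf of homotopy types defined by $\tau$ is a gerbe, and that it is determined by the exponential complex $\cO_X\to M^\gp$. In that case Corollary \ref{cor:chern} below is essentially theirs. The class of this complex is the log Chern class, a relative form of which is studied in \cite{AO}. Real powers of sections of a log structure were used on $\Xlog$ by Ogus \cite{OgusRH} and Talpo \cite{Talpo}. Root stacks in general topoi are treated in \cite{TVformalism}, and Kato-Nakayama spaces of non-coherent log structures in \cite{NO,Ogus}. Our shape maps are a relative form of the definition of shape due to To\"en--Vezzosi and Lurie; see \cite[Section 7.1.6]{HTT} and \cite{Hoyois}.

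\subsection*{Outline}
In Section \ref{sec:roots} we define continuous real roots, express all our lifting problems in terms of one extension of abelian sheaves, and collect the sheaf theory that we need. Theorem \ref{thm:A} is proved in Section \ref{sec:fiberwise}. The main step writes $\tau_*\tau^*$ locally as a filtered colimit of functors corepresented by sheaves of roots. Theorem \ref{thm:B} is proved in Section \ref{sec:global}, by mapping $\XR$ properly to a stack that contracts onto $X$.

\subsection*{Notations and conventions}
Monoids and groups are commutative. For a stack or topological group $H$, we write $H_T$ for the corresponding stack or sheaf on the open subsets of $T$. For an abelian group $\Lambda$ we put $H(\Lambda)=\Hom(\Lambda,H)$, and $\underline\Lambda$ is the constant sheaf. We write $\ee\colon\bR\to S^1$ for $y\mapsto e^{iy}$, and $n\colon S^1\to S^1$ for the $n$-th power.

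Stacks are taken on the site of topological spaces with open coverings. To keep this site small, we bound the cardinality of its objects by a sufficiently large strong limit cardinal. As in \cite{TV}, a stack is Deligne--Mumford if it is presented by a groupoid whose source and target maps are local homeomorphisms, and a log structure is coherent if it locally has Kato charts by finitely generated monoids.

A map is \emph{proper} if it is universally closed, and \emph{separated} if distinct points of a fiber have disjoint neighborhoods. Thus $p\colon Y\to T$ is proper and separated if and only if every ultrafilter on $Y$ whose image converges to a point $t$ has exactly one limit in $p^{-1}(t)$ \cite[I, \S10.2]{Bourbaki}.

\section{Roots of log structures on topological spaces}\label{sec:roots}

From now on $X$ is a log space. So $A$ is a sheaf of sharp monoids and $L\colon A\to\Div_X$ has trivial kernel, which means that
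\begin{equation}\label{eq:kernel}
\text{the section of $L(a)$ is non-zero at $x$ if and only if $a_x=0$.}
\end{equation}
This condition is stable under pullback. Giving $(A,L)$ is equivalent to giving a quasi-integral log structure $M\to\bC_X$ \cite[Proposition 2.4]{TV}. A log analytic space defines a log space with the same sheaf $A$.

\subsection{Deligne--Faltings structures and extensions}

Let $H$ be a topological group. A symmetric monoidal functor $A\to\class H_X$ amounts to a sheaf of monoids $N\supseteq H_X$ on which $H_X$ acts freely, with an identification $N/H_X=A$. Freeness implies that $H_X\to N^\gp$ is injective, so $N^\gp$ is an extension of $A^\gp$ by $H_X$. The map $N\to N^\gp\times_{A^\gp}A$ is a map of torsors over $A$, hence an isomorphism. Such functors are therefore equivalent to extensions of $A^\gp$ by $H_X$, whether or not $A$ is integral.

Put $G=A^\gp$. The circle bundles of the line bundles $L(a)$ define an extension
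\begin{equation}\label{eq:E}
0\to S^1_X\to E\to G\to 0 .
\end{equation}
It is the pushout of $M^\gp$ along the map $f\mapsto f/|f|$ on units. For $\phi\colon T\to X$, let $\phi^*E$ be the pushout of $\phi^{-1}E$ along $\phi^{-1}S^1_X\to S^1_T$. The next definition applies to any extension of the form \eqref{eq:E}, with $G$ an arbitrary abelian sheaf.

\begin{definition}
Let $h\colon H\to S^1$ be a continuous homomorphism. An object of the stack $\Lift_h(E)$ over $\phi\colon T\to X$ is an extension $E'$ of $\phi^{-1}G$ by $H_T$, together with an isomorphism of extensions $h_*E'\cong\phi^*E$. For $H=1$ this is the sheaf of splittings of $E$, which we denote by $\Spl(E)$.
\end{definition}

Let $C(H)=\{0\}\sqcup(\bR_{>0}\times H)$ be the monoid in which $0$ is absorbing. We topologize it so that a map $f$ to $C(H)$ is continuous exactly when its first coordinate $|f|$ is continuous with values in $\bR_{\geq0}$, and its second coordinate is continuous on $\{|f|>0\}$. Put
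$$
\Div^H=[C(H)/(\bR_{>0}\times H)].
$$
Since $C(S^1)=\bC$, the homomorphism $h$ induces a symmetric monoidal morphism $\Div^H\to\Div$.

\begin{lemma}\label{lem:lifts}
The stack of liftings of $L$ along $\Div^H\to\Div$ is isomorphic to $\Lift_h(E)$, naturally in $h$.
\end{lemma}

\begin{proof}
By the definition of the topology of $C(H)$, an object of $\Div^H(T)$ is a triple $(D,Q,q)$. Here $D$ is an object of $[\bR_{\geq0}/\bR_{>0}](T)$, $Q$ is an $H$-torsor, and $q$ trivializes $Q$ on the open set where the section of $D$ is non-zero. The map to $\Div$ keeps $D$ and pushes out $(Q,q)$ along $h$. So a lifting of $\phi^{-1}L$ consists of an object $a\mapsto Q_a$ of $\Lift_h(E)$ together with compatible trivializations $q_a$.

By \eqref{eq:kernel}, $q_a$ is defined on the open set $\{a=0\}$. There $Q_a\cong Q_0$, and compatibility with the unit forces $q_a$ to be the canonical trivialization. The same holds for $L$ itself. Conversely, the canonical trivializations are compatible with restrictions and with monoidal isomorphisms. They are compatible with sums because $\{a+b=0\}=\{a=0\}\cap\{b=0\}$. Hence forgetting the $q_a$ is an equivalence.
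\end{proof}

For $H=1$ we have $\Div^H=[\bR_{\geq0}/\bR_{>0}]$. The map $x\mapsto(\log x,0)$ identifies this stack with $\cH$ over $\Div$, as in \cite[Remark 3.4]{TV}. For $h=n$, the map $\Div^H\to\Div$ differs from the $n$-th power map by the automorphism $(x,u)\mapsto(x^n,u)$ of its source. Thus
\begin{equation}\label{eq:dictionary}
\{\text{liftings of $L$ to }\cH\}\cong\Spl(E),\qquad \sqrt[n]{X}\cong\Lift_n(E),\qquad \Xinf\cong\varprojlim_n\Lift_n(E).
\end{equation}
For a fine saturated log analytic space, our $\sqrt[n]{X}$ is the topological stack underlying the analytic root stack \cite[Proposition 2.16]{TV}.

\subsection{Continuous real roots}

\begin{definition}\label{def:real}
A \emph{ray} over $T$ is a symmetric monoidal functor $r\mapsto(N_r,s_r)$ from the additive monoid $[0,\infty)$ to $\Div(T)$, together with a line bundle $N$ on $T\times[0,\infty)$ whose slices are the $N_r$. We require the multiplication $N_r\otimes N_{r'}\to N_{r+r'}$ to be continuous over $T\times[0,\infty)^2$, and $s$ to be continuous on $T\times(0,\infty)$.

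Rays form a symmetric monoidal stack $\cR$, and evaluation at $r=1$ is a morphism $\cR\to\Div$. A \emph{continuous real root} of $\phi^{-1}L$ is a lifting of it to a symmetric monoidal functor $\phi^{-1}A\to\cR_T$. These form the \emph{real root stack} $\XR$.
\end{definition}

One cannot ask for continuity of $s$ at $r=0$, because $s_0=1$ even where all the other $s_r$ vanish.

We identify $C(\bR)$ with $\check\bC=\bC\cup\{-\infty\}$ by $(x,y)\mapsto\log x+iy$. The sets $\{\operatorname{Re}w<c\}$ are a basis of neighborhoods of $-\infty$, and $\Div^\bR=[\check\bC/\bC^+]$.

\begin{proposition}\label{prop:rays}
There is a symmetric monoidal isomorphism $\Div^\bR\cong\cR$ over $\Div$. Consequently $\XR\cong\Lift_\ee(E)$.
\end{proposition}

\begin{proof}
Send $w\colon T\to\check\bC$ to the trivial multiplicative bundle with $s_r=e^{rw}$, and send $g\colon T\to\bC^+$ to multiplication by $e^{rg}$. The section $s$ is continuous at the points where $w=-\infty$ and $r>0$, because $|s_r|=|s_1|^r$. This defines the morphism.

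An automorphism of the trivial multiplicative bundle is a continuous map $T\times[0,\infty)\to\bC^\times$ that is multiplicative in $r$. Its unique continuous logarithm vanishing at $r=0$ is additive in $r$, so it equals $rg$ for a unique continuous $g$. Next, let $s$ be a section of this bundle as in Definition \ref{def:real}. If $s_r(t)=0$ for one $r>0$, then $s_{r/m}(t)=0$ for all $m$, and so $s_r(t)=0$ for all $r>0$. On the open set $\{s_1\neq0\}$, the formula $s_r=s_{r+1}/s_1$ shows that $s$ is continuous at $r=0$ too, so there $s_r=e^{rw}$ for a unique continuous $w$. Set $w=-\infty$ elsewhere. As $e^{\operatorname{Re}w}=|s_1|$ is continuous, so is $w\colon T\to\check\bC$.

It remains to show that the bundle $N$ of a ray has a multiplicative trivialization, locally on $T$. By compactness, after shrinking $T$ we can subdivide $[0,1]$ so that $N$ is trivial on each $T\times[r_k,r_{k+1}]$. Rescaling these trivializations successively by functions on $T$, we get a nowhere zero section $\sigma$ on $T\times[0,1]$ with $\sigma_0=1$. Extend it by $\sigma_{r+1}=\sigma_r\sigma_1$. Let $\ell(r,r')$ be the continuous logarithm of $\sigma_r\sigma_{r'}/\sigma_{r+r'}$ with $\ell(r,0)=0$. Then
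$$
\ell(r,v+1)=\ell(r,v),\qquad \ell(r,r')+\ell(r+r',v)=\ell(r',v)+\ell(r,r'+v).
$$
Indeed, both identities hold modulo $2\pi i\bZ$, and they hold for $r=0$ because $\ell(0,-)=0$. The function $b(r)=\int_0^1\ell(r,v)\,dv$ is continuous on $T\times[0,\infty)$. Integrating the second identity gives $\ell(r,r')=b(r)+b(r')-b(r+r')$. Hence $\sigma_re^{-b(r)}$ is multiplicative.

The last assertion follows from Lemma \ref{lem:lifts}.
\end{proof}

The homomorphisms $1\to\bR$ and $y\mapsto e^{iy/n}$ induce morphisms
$$
\Spl(E)\xrightarrow{\ \rho\ }\XR\longrightarrow\Xinf,
$$
whose composite we call $\Phi$. The first comes from the map $\cH\to\cR$ sending $(x,y)$ to the ray $e^{r(x+iy)}$, and the second restricts a ray to the exponents $1/n$. These are the constructions of \cite[Section 3.4]{TV}.

\begin{remark}\label{rmk:cone}
Let $A$ be integral. A real root in the sense of \cite[Remark 3.9]{TV} is an extension $N$ of $\phi^{-1}L$ to the submonoid of $\phi^{-1}G\otimes\bR$ generated by the sections $a\otimes r$, with $a\in\phi^{-1}A$ and $r\geq0$. If the families $r\mapsto N(a\otimes r)$ are given structures of rays, compatibly with restrictions and sums, we obtain a continuous real root.

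Every continuous real root comes in this way from an essentially unique $N$. Indeed, the multiplicative trivializations of its rays define an extension $E'$ of $\phi^{-1}G$ by $\bC^+_T$. Pushing out $E'\otimes\bR$ along $g\otimes r\mapsto e^{rg}$ gives an extension of $\phi^{-1}G\otimes\bR$ by $\bC^\times_T$, and hence the line bundles $N(v)$. Any other choice receives a map of extensions from this one, by $\sigma\otimes r\mapsto\sigma_r$. For $v=\sum a_k\otimes r_k$ with all $r_k>0$, the section of $N(v)$ must be the product of those of the $N(a_k\otimes r_k)$. This product is $1$ where $v=0$ and vanishes elsewhere, so it depends only on $v$. To see this, note that a relation $\sum a_k\otimes r_k=0$ in a stalk gives one with positive integer coefficients, which forces all $a_k=0$.
\end{remark}

\subsection{Sheaves and shape maps}

Let $\Sh(T)$ be the $\infty$-category of sheaves of $\infty$-groupoids on $T$ that are $m$-truncated for some $m$. It is preserved by direct and inverse images, and its equivalences are detected on stalks \cite[Lemma A.3.9]{HA}. A truncated sheaf $F$ on a stack $\cX$ is a system of $m$-truncated sheaves $F_T$, for a fixed $m$ and all $T\to\cX$, compatible with pullback. We put
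$$
\Gamma(\cX,F)=\varprojlim_{T\to\cX}\Gamma(T,F_T),\qquad \Pi_\infty\cX=\varinjlim_{T\to\cX}\Pi_\infty T,
$$
where $\Pi_\infty T$ is the weak homotopy type of $T$. The second formula is the usual homotopy type of a stack, as in \cite{CSST}. An $\infty$-groupoid is \emph{$\pi$-finite} if it is truncated and its $\pi_0$ and homotopy groups are finite. The empty one is allowed.

For a truncated $\infty$-groupoid $K$, regarded as a constant sheaf, we use three known facts.
\begin{enumerate}[\upshape(S1)]
\item The functor $T\mapsto\Map(\Pi_\infty T,K)$ is a sheaf \cite[Theorem A.3.1]{HA}. The resulting map $\Gamma(T,K)\to\Map(\Pi_\infty T,K)$ is an equivalence if $T$ has a basis of contractible open sets, as one checks on stalks.
\item If $Z=\varprojlim Z_k$ is a cofiltered limit of compact Hausdorff spaces, then $\Gamma(Z,K)=\varinjlim\Gamma(Z_k,K)$ \cite[Example 2.12]{Hoyois}.
\item If $K$ is $\pi$-finite, then $\varinjlim_n\Map(\class(\bZ/n)^r,K)=\Map(\class\bZ^r,K)$. This is the goodness of the group $\bZ^r$ \cite[\S6]{AM}.
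\end{enumerate}
We also need proper base change, with no separation assumption on the base. We include the standard argument.

\begin{lemma}\label{lem:pbc}
Let $p\colon Y\to T$ be proper and separated, and let $F\in\Sh(Y)$. Then $(p_*F)_t=\Gamma(p^{-1}(t),F)$ for all $t\in T$. Hence $p_*$ commutes with arbitrary base change.
\end{lemma}

\begin{proof}
The fiber $Z=p^{-1}(t)$ is compact Hausdorff, and disjoint compact subsets of $Z$ have disjoint neighborhoods in $Y$. For compact $C\subseteq Z$, let $\widetilde F(C)$ be the colimit of $F(V)$ over the open neighborhoods $V$ of $C$ in $Y$.

If $V_k$ runs over the neighborhoods of $C_k$, then the sets $V_1\cap V_2$ and $V_1\cup V_2$ are cofinal among the neighborhoods of $C_1\cap C_2$ and $C_1\cup C_2$. So $\widetilde F$ satisfies the Mayer--Vietoris condition. Also $\widetilde F(\emptyset)$ is a point, and $\widetilde F(C)$ is the colimit of $\widetilde F(C')$ over the compact neighborhoods $C'$ of $C$ in $Z$. By \cite[Theorem 7.3.4.9]{HTT}, these three properties imply that $F'(W)=\varprojlim_{C\subseteq W}\widetilde F(C)$ is a sheaf on $Z$, and that $\varinjlim_{W\supseteq C}F'(W)=\widetilde F(C)$.

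Taking $C$ to be a point, we see that the natural map of truncated sheaves $F|_Z\to F'$ is an equivalence. Taking $C=Z$ gives $\Gamma(Z,F)=\widetilde F(Z)$, and this is $(p_*F)_t$ because $p$ is closed. Base change is then checked on stalks.
\end{proof}

Let $p\colon\cY\to\cX$ be a representable, proper and separated morphism of stacks, and let $F$ be a truncated sheaf on $\cY$. By the lemma, the direct images along the maps $\cY\times_\cX T\to T$ form a sheaf $p_*F$ on $\cX$. We have $\Gamma(\cX,p_*F)=\Gamma(\cY,F)$, since $\cY$ is the colimit of the spaces $\cY\times_\cX T$.

\begin{definition}
The \emph{fiberwise homotopy type} of a continuous map $\tau\colon Y\to X$ is the functor $\Pi(Y/X)$ that sends $\phi\colon T\to X$ to the $\infty$-groupoid
$$
\Nat(\tau_*\tau^*,\phi_*\phi^*)
$$
of natural transformations of functors $\Sh(X)\to\Sh(X)$. Its points are the \emph{shape maps} from $T$ to $Y$ over $X$. By restricting both functors to sheaves with $\pi$-finite stalks, we obtain the functor $\widehat\Pi(Y/X)$ of \emph{profinite shape maps}.
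\end{definition}

A continuous map $T\to Y$ over $X$ gives a shape map by pulling back sections. So there are morphisms $Y\to\Pi(Y/X)\to\widehat\Pi(Y/X)$.

\section{The real root stack as a fiberwise homotopy type}\label{sec:fiberwise}

\subsection{The case of the affine line}\label{sec:line}

We begin with an example, which is a special case of the charts of Section \ref{sec:charts}. Let $X=\bC$, with the log structure of the origin. Then
$$
\Xlog=\overline\bC/2\pi i\bZ,\qquad \XR=[\check\bC/2\pi i\bZ],
$$
and $\rho$ is induced by the map that collapses the boundary line of $\overline\bC$ to $-\infty$. Over the origin, $\rho$ is the map $S^1\to\class\bZ$ that classifies the universal cover. All points of the circle therefore give isomorphic real roots. On the other hand, $t\mapsto\log t+i/t$ extends to a continuous path $[0,1]\to\check\bC$. This is a real root that does not lift to $\Xlog$ on any neighborhood of $0$.

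So the literal answer to the question of \cite{TV} is negative, even with continuity. However, $\rho$ is a homotopy equivalence on each fiber over $X$. Theorem \ref{thm:shape} is the form that this fact takes in families.

\subsection{Continuous maps}

For any extension \eqref{eq:E}, consider the set of pairs $(x,\theta)$, where $x\in X$ and $\theta\colon E_x\to S^1$ is a homomorphism with $\theta(u)=u(x)$ for all $u\in S^1_{X,x}$. Let $\tau$ be its projection to $X$. A section $m\in E(U)$ defines a function $\widehat m(x,\theta)=\theta(m_x)$ on $\tau^{-1}U$. Give the set the coarsest topology for which $\tau$ and all the functions $\widehat m$ are continuous. When $E$ comes from a log structure, this is the space $\Xlog$ \cite[Section V.1.2]{Ogus}. The next statement extends \cite[(1.2)]{IKN}, and with \eqref{eq:dictionary} it proves Theorem \ref{thm:A}(1).

\begin{proposition}\label{prop:spl}
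For any extension \eqref{eq:E}, this space represents $\Spl(E)$. The map $\tau$ is proper and separated, and its fiber over $x$ is a torsor under the compact group $S^1(G_x)$.
\end{proposition}

\begin{proof}
A splitting of $\phi^*E$ is a homomorphism $c\colon E\to\phi_*S^1_T$ with $c(u)=u\circ\phi$ for $u\in S^1_X$. It defines the map $\psi\colon t\mapsto(\phi(t),\,m\mapsto c(m)(t))$, which is continuous because $\widehat m\circ\psi=c(m)$. The same formula recovers $c$ from any continuous $\psi$ over $X$.

Suppose that the image of an ultrafilter $\mathfrak u$ converges to $x$. Then $\theta(m_x)=\lim_{\mathfrak u}\widehat m$ defines a point $(x,\theta)$, and this is the only limit of $\mathfrak u$ over $x$. So $\tau$ is proper and separated. Its fiber over $x$ is non-empty because $S^1$ is divisible, and it carries the topology of pointwise convergence. Two of its points differ by a unique character of $G_x$.
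\end{proof}

\subsection{The case of a constant sheaf}

Let $\Lambda$ be a finitely generated abelian group, and let $h\colon H\to S^1$ be $\ee$ or $n$. The homomorphism of Lie groups $H(\Lambda)\to S^1(\Lambda)$ is a covering of an open subgroup. The quotient $[S^1(\Lambda)/H(\Lambda)]$ is therefore the constant stack attached to a groupoid $\Pi^h_\Lambda$. The components of this groupoid are indexed by the cokernel, and its automorphism groups are the kernel. In particular $\Pi^h_\Lambda$ has a CW model with finite skeleta, and $\Pi^n_\Lambda$ is $\pi$-finite.

The quotient map is an element of $\Gamma(S^1(\Lambda),\Pi^h_\Lambda)$. It induces maps $\Map(\Pi^h_\Lambda,K)\to\Gamma(S^1(\Lambda),K)$.

\begin{lemma}\label{lem:constant}\hfill
\begin{enumerate}[\upshape(1)]
\item An extension $E_0$ of $\underline\Lambda$ by $S^1_U$ on a space $U$ is locally split. A splitting identifies the morphism $\Spl(E_0)\to\Lift_h(E_0)$ with $U\times S^1(\Lambda)\to U\times\Pi^h_\Lambda$.
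\item For truncated $K$, the map $\Map(\Pi^\ee_\Lambda,K)\to\Gamma(S^1(\Lambda),K)$ is an equivalence.
\item For $\pi$-finite $K$, the map $\varinjlim_n\Map(\Pi^n_\Lambda,K)\to\Gamma(S^1(\Lambda),K)$ is an equivalence.
\end{enumerate}
\end{lemma}

\begin{proof}
For any space $T$, the stalks of $S^1_T$ and $\bR_T$ are divisible. As $\Lambda$ is finitely presented, extensions of $\underline\Lambda$ by these sheaves are locally split. The automorphisms of the split extension by $H_T$ are the sections of $H(\Lambda)_T$. So if $E_0$ is split, a lift is locally given by a map to $S^1(\Lambda)$, and isomorphisms of lifts are given by the action of $H(\Lambda)$. This proves (1).

The components of $S^1(\Lambda)$ are tori, and $\bR(\Lambda)$ is the universal cover of the identity component. Hence $\Pi_\infty S^1(\Lambda)\to\Pi^\ee_\Lambda$ is an equivalence, and (2) follows from (S1).

For (3), write $\Lambda=\bZ^r\oplus\Lambda_0$ with $\Lambda_0$ finite. If $n$ kills $\Lambda_0$, then
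$$
\Pi^n_\Lambda=\class\mu_n^r\times S^1(\Lambda_0)\times\class\bigl(S^1(\Lambda_0)\bigr).
$$
The transition map from level $n^2$ to level $n$ is trivial on the group in the last factor. So this factor can be omitted from the pro-object, and we conclude by (S1) and (S3).
\end{proof}

\subsection{The general case}

\begin{theorem}\label{thm:shape}
For every log space $X$ there are canonical isomorphisms
$$
\Pi(\Xlog/X)\cong\XR,\qquad\widehat\Pi(\Xlog/X)\cong\Xinf
$$
over $X$. They identify $\Xlog\to\Pi(\Xlog/X)\to\widehat\Pi(\Xlog/X)$ with $\Xlog\xrightarrow{\rho}\XR\to\Xinf$.
\end{theorem}

\begin{proof}
We treat the two cases together. In the real case, let $\cC=\Sh(X)$ and $h=\ee$. In the profinite case, let $\cC\subseteq\Sh(X)$ be the full subcategory of sheaves with $\pi$-finite stalks, and let $h$ range over the positive integers.

\emph{Step 1: sheaves of partial roots.} Let $J$ be the set of triples $j=(U_j,\Lambda_j,h_j)$, where $U_j\subseteq X$ is open and $\Lambda_j\subseteq G(U_j)$ is a finitely generated subgroup. Write $j'\leq j$ if $U_{j'}\subseteq U_j$, the image $\Lambda_j|_{U_{j'}}$ lies in $\Lambda_{j'}$, and, in the profinite case, $h_j$ divides $h_{j'}$. For an open $V\subseteq U_j$, put $j|V=(V,\Lambda_j|_V,h_j)$.

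Let $E_j$ be the pullback of $E|_{U_j}$ along $\underline{\Lambda_j}\to G|_{U_j}$. Define a sheaf of groupoids on $X$ by
$$
\cP_j(V)=\Lift_{h_j}(E_j)(V)\ \text{ if }V\subseteq U_j,\qquad \cP_j(V)=\emptyset\ \text{ otherwise}.
$$
By Lemma \ref{lem:constant}(1), $\cP_j$ is locally constant on $U_j$ with stalks $\Pi^{h_j}_{\Lambda_j}$, so it belongs to $\cC$. The same lemma shows that for any $\phi\colon T\to X$, the sheaf $\phi^*\cP_j$ is the sheaf of lifts of $\phi^*E_j$ on $\phi^{-1}U_j$. Pulling back extensions along $\Lambda_j\to\Lambda_{j'}$, and in the profinite case pushing out along $h_{j'}/h_j$, makes $j\mapsto\cP_j$ a functor $J\to\cC$.

The universal splitting of $\tau^*E$ gives sections $u_j\in\Gamma(\tau^{-1}U_j,\tau^*\cP_j)$, natural in $j$. Evaluation on them defines maps
\begin{equation}\label{eq:evaluation}
\Map(\cP_j,F)\longrightarrow(\tau_*\tau^*F)(U_j),
\end{equation}
natural in $j\in J$ and $F\in\cC$.

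\emph{Step 2: a formula for $\tau_*\tau^*$.} Let $F^\natural$ be the presheaf on $X$ obtained from $j\mapsto\Map(\cP_j,F)$ by left Kan extension along $j\mapsto U_j$. Since $j|V$ is the largest element below $j$ with open set $V$, we have
$$
F^\natural(V)=\varinjlim_{j\,:\,U_j=V}\Map(\cP_j,F).
$$
This colimit is filtered, so $F^\natural$ is truncated. We claim that the map $F^\natural\to\tau_*\tau^*F$ induced by \eqref{eq:evaluation} is a sheafification. It is enough to check that it is an equivalence on the stalk at each point $x$.

By Lemma \ref{lem:pbc} and Proposition \ref{prop:spl}, the map on stalks is the composite
$$
\varinjlim_j\Map(\cP_j,F)\xrightarrow{\alpha}\varinjlim_j\Map(\cP_{j,x},F_x)\xrightarrow{\beta}\varinjlim_j\Gamma(\Spl(E_j)_x,F_x)\xrightarrow{\gamma}\Gamma(\tau^{-1}(x),F_x).
$$
Here $\Spl(E_j)_x$ is the fiber over $x$, and the colimits, which are filtered, run over all $j$ with $x\in U_j$.

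The kernel of $\Lambda_j\to G_x$ is finitely generated, so it vanishes on a neighborhood of $x$. The indices for which $\Lambda_j\to G_x$ is injective are therefore cofinal. For such a $j$ and a small neighborhood $V$ of $x$, the sheaf $\cP_{j|V}$ is constant on $V$ with value $\cP_{j,x}$. Hence
$$
\varinjlim_V\Map(\cP_{j|V},F)=\varinjlim_V\Map(\cP_{j,x},F(V))=\Map(\cP_{j,x},F_x).
$$
The last equality holds because $\cP_{j,x}$ has finite skeleta and $F$ is truncated. Passing to the colimit over $j$ shows that $\alpha$ is an equivalence.

The map $\beta$ is an equivalence by Lemma \ref{lem:constant}. We use part (2) in the real case. In the profinite case we first take the colimit over $h_j$ and use part (3). Finally, $G_x=\varinjlim\Lambda_j$, so $\tau^{-1}(x)=\varprojlim\Spl(E_j)_x$, and $\gamma$ is an equivalence by (S2). This proves the claim.

\emph{Step 3: natural transformations.} Fix $\phi\colon T\to X$. By the universal properties of sheafification and of Kan extension, a natural transformation $\tau_*\tau^*\to\phi_*\phi^*$ on $\cC$ is the same as a transformation
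$$
\Map(\cP_j,F)\longrightarrow\Gamma(\phi^{-1}U_j,\phi^*F),
$$
natural in $j$ and $F$. Write naturality in $j$ as a limit over the twisted arrow category of $J$ \cite[Proposition 5.1]{GHN}, and apply the Yoneda lemma in the variable $F\in\cC$. We obtain
\begin{equation}\label{eq:end}
\Nat\bigl(\tau_*\tau^*|_\cC,\phi_*\phi^*|_\cC\bigr)\simeq\varprojlim_{j'\leq j}\Gamma(\phi^{-1}U_{j'},\phi^*\cP_j).
\end{equation}
This equivalence sends $\eta$ to the family $(\eta(u_j))_j$.

The right-hand side is a limit of ordinary groupoids. An object consists of a lifting $\sigma_j$ along $h_j$ of the symmetric monoidal functor $\Lambda_j\to\class S^1_T(\phi^{-1}U_j)$ for each $j$. For $j'\leq j$, it also includes an isomorphism between the restriction of $\sigma_j$ and the lifting induced by $\sigma_{j'}$, and these isomorphisms satisfy the cocycle condition.

Since $G(U)$ is the filtered union of its finitely generated subgroups, the data with $U$ and $h$ fixed amount to a lifting of $G(U)\to\class S^1_T(\phi^{-1}U)$. The isomorphisms attached to $j|V\leq j$ make these liftings compatible with restriction. So for fixed $h$ the data amount to a lifting of $G\to\phi_*\class S^1_T$ to $\phi_*\class H_T$. By adjunction, this is an object of $\Lift_h(E)$ over $\phi$. In the profinite case, the remaining isomorphisms give an object of $\varprojlim_n\Lift_n(E)$. The same description applies to morphisms. By Proposition \ref{prop:rays} and \eqref{eq:dictionary}, the groupoid \eqref{eq:end} is thus the fiber over $\phi$ of $\XR$, respectively of $\Xinf$.

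All these identifications are natural in $T$. The shape map of a continuous $\psi\colon T\to\Xlog$ is sent to $(\psi^*u_j)_j$, which is $\rho(\psi)$. Moreover $u_{(U,\Lambda,n)}$ is the image of $u_{(U,\Lambda,\ee)}$ under the map of sheaves induced by $y\mapsto e^{iy/n}$. By the naturality of $\eta$, the two isomorphisms are therefore compatible.
\end{proof}

\section{The homotopy type of the real root stack}\label{sec:global}

\subsection{Arbitrary coefficients}

The morphism $\rho$ is in general neither proper nor an epimorphism, so we cannot study it through its own fibers. We exhibit it instead as a base change.

Let $\cN$ be the stack whose objects over $T$ are pairs $(\phi,E')$, where $\phi\colon T\to X$ and $E'$ is an extension of $\phi^{-1}G$ by $\bR_T$. Let $p\colon\cN\to X$ be the projection, and let $z\colon X\to\cN$ be the section given by the split extension. Forgetting the isomorphism $\ee_*E'\cong\phi^*E$ defines a morphism $q\colon\XR\to\cN$.

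\begin{proposition}\label{prop:square}
The morphism $q$ is representable, proper and separated, and the square
$$
\xymatrix{
\Xlog\ar[r]^{\rho}\ar[d]_\tau&\XR\ar[d]^q\\
X\ar[r]^z&\cN
}
$$
is cartesian.
\end{proposition}

\begin{proof}
The pullback of $q$ along $(\phi,E')\colon T\to\cN$ classifies isomorphisms $\ee_*E'\cong\phi^*E$. These are the splittings of the Baer difference $\phi^*E-\ee_*E'$, so Proposition \ref{prop:spl} applies. For the section $z$ the difference is $E$.
\end{proof}

\begin{lemma}\label{lem:contract}
For every truncated sheaf $F$ on $\cN$, the map $z^*\colon\Gamma(\cN,F)\to\Gamma(X,z^*F)$ is an equivalence.
\end{lemma}

\begin{proof}
Let $I=[0,1]$. Define $m\colon\cN\times I\to\cN$ by sending $(\phi,E')$ and $\lambda\colon T\to I$ to the pushout of $E'$ along multiplication by $\lambda$ on $\bR_T$. If $i_0,i_1\colon\cN\to\cN\times I$ are the two ends, then $mi_1\cong\id$ and $mi_0\cong zp$.

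A point of $\cN$ over $x$ is an extension of the abelian group $G_x$ by $\bR$. It splits, since $\bR$ is divisible. The restriction of $m$ to the corresponding copy of $I$ is thus isomorphic to a constant map, and $m^*F$ is constant on it. By (S1) and Lemma \ref{lem:pbc}, applied to the projection $\mathrm{pr}\colon\cN\times I\to\cN$, the restriction $\mathrm{pr}_*m^*F\to i_k^*m^*F$ is an equivalence for $k=0,1$. So both maps
$$
i_k^*\colon\Gamma(\cN\times I,m^*F)\to\Gamma(\cN,i_k^*m^*F)
$$
are equivalences. As $i_1^*m^*=\id$, it follows that $m^*$, and then $i_0^*m^*=p^*z^*$, is an equivalence on the sections of $F$. In the sequence
$$
\Gamma(\cN,F)\xrightarrow{z^*}\Gamma(X,z^*F)\xrightarrow{p^*}\Gamma(\cN,p^*z^*F)\xrightarrow{z^*}\Gamma(X,z^*F),
$$
the composite of the first two maps is therefore an equivalence. The composite of the last two is the identity. Hence all three maps are equivalences.
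\end{proof}

\begin{theorem}\label{thm:sections}
For every log space $X$ and every truncated sheaf $F$ on $\XR$, the map $\Gamma(\XR,F)\to\Gamma(\Xlog,\rho^*F)$ is an equivalence.
\end{theorem}

\begin{proof}
By Proposition \ref{prop:square} and Lemma \ref{lem:pbc}, $q_*F$ is a truncated sheaf on $\cN$ and $z^*q_*F=\tau_*\rho^*F$. So the map in question is $z^*\colon\Gamma(\cN,q_*F)\to\Gamma(X,z^*q_*F)$, and Lemma \ref{lem:contract} applies.
\end{proof}

Taking Eilenberg--Mac Lane sheaves, we see that $\rho$ induces isomorphisms on cohomology with coefficients in any abelian sheaf on $\XR$. Taking constant sheaves, we see that it induces an equivalence of \emph{protruncated shapes}, that is, of the functors $K\mapsto\Gamma(-,K)$ on truncated $\infty$-groupoids.

\subsection{Charts}\label{sec:charts}

Suppose that $X$ has a Kato chart $p\mapsto f_p$, by a monoid $P$ with generators $p_1,\dots,p_d$. Put $\Lambda=P^\gp$. The chart gives a homomorphism $\beta\colon\underline\Lambda\to E$ whose composite with $E\to G$ is surjective. Let $R\subseteq\underline\Lambda$ be the kernel of this composite. The stalk $R_x$ is generated by those $p_k$ for which $f_{p_k}(x)\neq0$. The restriction of $\beta$ is a homomorphism $u\colon R\to S^1_X$ with $u(p_k)=f_{p_k}/|f_{p_k}|$, and $E$ is the pushout along $u$ of
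\begin{equation}\label{eq:resolution}
0\to R\to\underline\Lambda\to G\to0 .
\end{equation}
In particular
\begin{equation}\label{eq:knchart}
\Xlog=\{(x,\theta)\in X\times S^1(\Lambda)\mid f_{p_k}(x)\overline{\theta(p_k)}\in\bR_{\geq0}\text{ for all }k\}.
\end{equation}

For $\chi\in S^1(\Lambda)$, let $Y_\chi$ be the set of pairs $(x,y)$, where $x\in X$ and $y\colon R_x\to\bR$ is a homomorphism with $e^{iy(g)}=\chi(g)\,u(g)(x)$ for all $g\in R_x$. Give it the coarsest topology such that the projection to $X$ is continuous and, for each $g\in\Lambda$, the function $y(g)$ is continuous over the open set $X_g=\{x\mid g\in R_x\}$.

\begin{proposition}\label{prop:atlas}
Let $\chi$ range over representatives of the components of $S^1(\Lambda)$. There is a representable surjective covering map $\coprod_\chi Y_\chi\to\XR$.
\end{proposition}

\begin{proof}
As in Proposition \ref{prop:spl}, a map $T\to Y_\chi$ over $\phi$ is a homomorphism $y\colon\phi^{-1}R\to\bR_T$ that lifts $\chi u$. Pushing out \eqref{eq:resolution} along $y$ gives an object $E'$ of $\Lift_\ee(E)$, together with a homomorphism $\underline\Lambda\to E'$ that lifts $\chi\beta\colon\underline\Lambda\to\phi^*E$. Conversely, such a pair gives back $y$ by restriction to $\phi^{-1}R$.

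The pullback of $E$ to $\underline\Lambda$ is split by $\beta$. By Lemma \ref{lem:constant}(1), pulling back lifts therefore gives a morphism $\XR\to\Pi^\ee_\Lambda$. The previous paragraph says that $Y_\chi$ is its fiber over the point given by the splitting $\chi\beta$. So our map is a base change of the surjective covering $\coprod_\chi\mathrm{pt}\to\Pi^\ee_\Lambda$.
\end{proof}

If $\Lambda$ is torsion-free, this says that $\XR=[Y_1/\bZ(\Lambda)]$. It is the analogue of the usual presentation of $\sqrt[n]{X}$ as a quotient by $\mu_n(\Lambda)$.

\begin{lemma}\label{lem:loccontr}
If $X$ and its chart are analytic, then $\Xlog$ and $Y_\chi$ have bases of contractible open sets.
\end{lemma}

\begin{proof}
The question is local, so we may embed $X$ in an open subset of $\bC^N$. A locally finite family of semianalytic subsets of a real analytic manifold has a compatible triangulation \cite{Loj}. The set \eqref{eq:knchart} is semianalytic, which settles the case of $\Xlog$.

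Fix $(x_0,y_0)\in Y_\chi$. Triangulate $X$ compatibly with $\{x_0\}$ and with the zero sets of the $f_{p_k}$. Let $V$ be a rescaled open star of $x_0$, and let $c\colon V\times I\to V$ be its linear contraction, with $c(x,1)=x$ and $c(x,0)=x_0$. For $x\in V$ and $t>0$ we have $R_{c(x,t)}=R_x\supseteq R_{x_0}$.

For $g\in R_{x_0}$, let $a_g\colon V\to\bR$ be the continuous argument of $\chi(g)u(g)$ with $a_g(x_0)=y_0(g)$. It is additive in $g$. Put
$$
W=\{(x,y)\in Y_\chi\mid x\in V,\ y(g)=a_g(x)\text{ for all }g\in R_{x_0}\}.
$$
This set is open, because $y(g)-a_g$ takes values in $2\pi\bZ$ and $R_{x_0}$ is finitely generated. By the definition of the topology, as $V$ shrinks the sets $W$ form a basis of neighborhoods of $(x_0,y_0)$.

For $(x,y)\in W$, $g\in R_x$ and $t\in(0,1]$, let $y_t(g)$ be the continuous argument of $\chi(g)u(g)$ along the path $t\mapsto c(x,t)$ with $y_1(g)=y(g)$. By uniqueness of path lifting, $y_t$ is a homomorphism. Define $W\times I\to W$ by sending $((x,y),t)$ to $(c(x,t),y_t)$ if $t>0$, and to $(x_0,y_0)$ if $t=0$.

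To prove continuity, it suffices to show that each $y_t(g)$ is continuous on the preimage of $X_g$. If $g\in R_{x_0}$, it equals $a_g(c(x,t))$. If $g\notin R_{x_0}$, the preimage is $W|_{X_g}\times(0,1]$, and continuity follows from the homotopy lifting property of $\bR\to S^1$. Thus $W$ is contractible.
\end{proof}

\begin{theorem}\label{thm:weak}
If $X$ is a coherent log analytic space, then $\XR$ is Deligne--Mumford and $\Pi_\infty\Xlog\to\Pi_\infty\XR$ is an equivalence.
\end{theorem}

\begin{proof}
Cover $X$ by open sets with charts. Proposition \ref{prop:atlas} gives a space $Y$ and a representable surjective local homeomorphism $Y\to\XR$, which proves the first assertion. Each term of the \v Cech nerve of this map admits a local homeomorphism to $Y$. By Lemma \ref{lem:loccontr}, it has a basis of contractible open sets.

Let $K$ be truncated. By (S1) and descent along the nerve, $\Gamma(\XR,K)=\Map(\Pi_\infty\XR,K)$. Likewise $\Gamma(\Xlog,K)=\Map(\Pi_\infty\Xlog,K)$. By Theorem \ref{thm:sections}, the map $\Pi_\infty\rho$ thus induces an equivalence on $\Map(-,K)$ for every truncated $K$. It is then an equivalence on all Postnikov truncations, and hence an equivalence.
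\end{proof}

The sequence $0\to2\pi\bZ\to\bR_X\to S^1_X\to0$ sends the class of $E$ to the log Chern class $c(E)\in\Ext^2(G,2\pi\bZ)$.

\begin{corollary}\label{cor:chern}
The protruncated shape of $\Xlog$ depends only on the topological space $X$, the sheaf $A^\gp$ and the class $c(E)$. Among coherent log analytic spaces, so does its weak homotopy type.
\end{corollary}

\begin{proof}
If $c(E_1)=c(E_2)$, then $E_2\cong E_1+\ee_*E'$ for an extension $E'$ of $G$ by $\bR_X$. Adding $E'$ gives an isomorphism $\Lift_\ee(E_1)\cong\Lift_\ee(E_2)$. Now apply Theorems \ref{thm:sections} and \ref{thm:weak}.
\end{proof}

\subsection{Comparison with the infinite root stack}

\begin{proposition}\label{prop:profinite}
For every log space $X$, the morphism $\Phi\colon\Xlog\to\Xinf$ is representable, proper and separated. If $F$ is a truncated sheaf on $\Xinf$ with $\pi$-finite stalks, then $F\to\Phi_*\Phi^*F$ is an equivalence.
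\end{proposition}

\begin{proof}
An object of $\Xinf$ over $\phi\colon T\to X$ is a system of extensions $E_n$ of $\phi^{-1}G$ by $S^1_T$, with $E_1=\phi^*E$ and compatible isomorphisms $m_*E_{mn}\cong E_n$. To identify it with the image of a splitting of $\phi^*E$ is to split all the $E_n$ compatibly. So the pullback of $\Phi$ is $\varprojlim_n\Spl(E_n)\to T$. This map is proper and separated by Proposition \ref{prop:spl} and the ultrafilter criterion.

Its fiber over $t$ is non-empty, by compactness. A choice of point identifies the fiber with the limit of the groups $S^1(G_{\phi(t)})$ under the power maps. This limit is $S^1(W)$, where $W=G_{\phi(t)}\otimes\bQ$. Let $\Lambda$ run over the finitely generated subgroups of $W$. For $\pi$-finite $K$, (S2) and Lemma \ref{lem:constant}(3) give
$$
\Gamma(S^1(W),K)=\varinjlim_n\varinjlim_\Lambda\Map\bigl(\class(\mu_n(\Lambda)),K\bigr).
$$
The restriction $\mu_n(\frac1n\Lambda)\to\mu_n(\Lambda)$ is trivial, so the inner colimit is $K$. We conclude by Lemma \ref{lem:pbc}.
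\end{proof}

\subsection{Counterexamples}\label{sec:examples}

We end by showing that the remaining hypotheses are needed.

\begin{example}[Real roots without continuity]
Let $X$ be the standard log point, so that $\Xlog=S^1$ and $\XR=\class\bZ$. Let $\cD$ be the stack of all real roots, as in Remark \ref{rmk:cone}. The compact group $\Delta$ of all characters of the discrete group $\bR/\bZ$ acts on the trivial real root. The map $\XR\to\cD$ factors through $\class\Delta$, by $k\mapsto(r\mapsto e^{2\pi ikr})$. Every $\bZ$-torsor on $\class\Delta$ is trivial, since every continuous homomorphism $\Delta\to\bZ$ is zero. Hence $H^1(\cD,\bZ)\to H^1(\Xlog,\bZ)=\bZ$ is zero, and Theorem \ref{thm:sections} fails for $\cD$.
\end{example}

In the next two examples $X$ is path connected, the stalks of $G$ are free of finite rank, and $\XR\to X$ has a section. By Lemma \ref{lem:constant}(1), all points of $\XR$ over a given point of $X$ are isomorphic. It follows that $\Pi_\infty\XR$ is connected. We show that $\Xlog$ is not path connected.

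\begin{example}[Fine and saturated, but not analytic]
Let $X=[0,1]$, with the chart $\bN\to\bC_X$ sending $1$ to $te^{i/t}$. The path of Section \ref{sec:line} gives a section of $\XR$. By \eqref{eq:knchart}, $\Xlog$ is the union of the spiral $\{(t,e^{i/t})\mid t>0\}$ and the circle $\{0\}\times S^1$. These are two distinct path components.
\end{example}

\begin{example}[Analytic and saturated, but not coherent]
Let $X=\bC$, and let $R\subseteq\underline{\bZ^2}$ be the extension by zero from $\bC^\times$. Let $N$ be the pushout of $R\to\underline{\bZ^2}$ along $(e^{1/z},e^{i/z})\colon R\to\cO_X^\times$. Let $M\subseteq N\oplus\underline\bZ$ be the subsheaf with stalks
$$
M_x=(\cO_{X,x}^\times\times\{0\})\cup(N_x\times\bZ_{>0}).
$$
Sending the non-units to $0$ makes $M$ an integral and saturated log structure. The functions $\operatorname{Im}(1/z)$ and $\operatorname{Re}(1/z)$ are arguments of $e^{1/z}$ and $e^{i/z}$ on $\bC^\times$, so by pushout they define a section of $\XR$.

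The functions $e^{i\operatorname{Im}(1/z)}$ and $e^{i\operatorname{Re}(1/z)}$ extend continuously to $\Xlog$. Suppose that a path in $\Xlog$ starts over $\bC^\times$ and first reaches $\tau^{-1}(0)$ at time $t_0$. By path lifting for $\bR\to S^1$, both $\operatorname{Im}(1/z)$ and $\operatorname{Re}(1/z)$ stay bounded on $[0,t_0)$. This contradicts $z\to0$, so there is no such path.
\end{example}

\end{document}
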